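\documentclass{article}
\usepackage{amssymb}

\title{An elementary construction of a model in which every nonmeager set
is nonmeager in a nowhere dense Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\o{\omega}
\def\s{\sigma}
\def\sm{\setminus}
\def\sq{\subseteq}
\def\la{\langle}
\def\ra{\rangle}
\def\res{\mathord{\upharpoonright}}
\def\poset{{\mathbb P}}
\def\dom{\mathop{\rm dom}}
\def\Fn{{\rm Fn}}
\def\cantor{\mathop{\rm cantor}}
\def\irr{\mathop{\rm baire}}
\def\proof{\noindent {\sc Proof. }}
\def\qed{\hspace{\stretch{1}}$\square$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\thm}[2]{\begin{theorem}\label{#1}{\sl #2}\end{theorem}}
\newcommand{\prop}[2]{\begin{proposition}\label{#1}{\sl #2}\end{proposition}}
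\newcommand{\lem}[2]{\begin{lemma}\label{#1}{\sl #2}\end{lemma}}
\newcommand{\clm}[2]{\begin{claim}\label{#1}{\rm #2}\end{claim}}
\newcommand{\defi}[2]{\begin{definition}\label{#1}{\rm #2}\end{definition}}

\begin{document}

\maketitle

\begin{center}
Abstract
\end{center}
\begin{quote}
Burke and Miller showed that, consistently, each nonmeager subset of a
perfect Polish space is relatively nonmeager in some nowhere dense Cantor
set. We give a short, self-contained proof by forcing once over a model of
CH. It needs no oracles, no theory of proper forcing and no preservation
theorem for iterations. We also obtain two known variants of the result in
the same model.
\end{quote}

\section{Introduction}

This paper concerns a question asked by Laczkovich:
\begin{quote}
Can one prove in ZFC that some nonmeager set has relatively meager
intersection with each nowhere dense perfect set?
\end{quote}
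Under the continuum hypothesis a Luzin set is an example. Burke and Miller
\cite{BM} showed that the answer is nevertheless negative, in the following
strong form. A {\em perfect} Polish space is a nonempty one without
isolated points, and a {\em Cantor set} is a homeomorphic copy of $2^\o$.

\thm{main}{If ZFC is consistent, then so is ZFC + ``for every perfect
Polish space $X$ and every nonmeager $A\sq X$, there is a nowhere dense
Cantor set $C\sq X$ such that $A\cap C$ is nonmeager in $C$.''}

In \cite{BM} this is deduced from a theorem on order-isomorphisms of
nonmeager sets, which is proved by an oracle-cc iteration
\cite[Chapter~IV]{Sh} guided by a diamond sequence on $\o_2$.
Independently, Bartoszy\'nski \cite{Ba}, developing an idea of Judah and
Shelah \cite{JS}, showed that the essential case $X=\o^\o$ holds in the
Miller model. His is the simplest earlier proof we know. A fusion argument
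shows that one Miller real produces a suitable Cantor set. That the set
remains suitable to the end of the iteration is then obtained from the
preservation theory for countable support iterations of proper forcings
\cite[Theorems~6.3.19, 6.3.20 and~7.3.46]{BJ}. Elekes and P\'alfy
\cite[Theorem~8.16]{EP} have recently shown that in the Miller model one
Cantor set can serve $\o_1$ everywhere nonmeager sets at once. For related
results in particular compact spaces, see Ciesielski and Shelah \cite{CS}
and Elekes and Stepr\=ans \cite{ES}.

Our purpose is to prove Theorem~\ref{main} with no preservation theory at
all. We work directly with names for dense open sets in the final model,
and put a point of $A$ into these sets by amalgamating two countable
conditions. The set theory required is the basic theory of the forcing
relation and one elementary submodel. We do not even have to check that
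cardinals are preserved. The price is that the model is made for the
purpose, and so nothing is proved here about the Miller model.

Several ingredients are borrowed. The Cantor sets $\{x:x\leq g\}$, and the
way in which a sufficiently Cohen generic point of $A$ is fitted below $g$,
come from \cite{Ba}. Enlarging a countable partial order by a generic point
while keeping countably many sets predense is the basic step of Shelah's
oracle arguments, including the one in \cite{BM}. Choosing a ccc iteration
generically by countable approximations is also a known device; see
Goldstern, Kellner, Shelah and Wohofsky \cite{GKSW}. What we add is a
partial order for which a single amalgamation proves the whole theorem.

Section~\ref{reduction} reduces the theorem to the Baire space,
Section~\ref{approximations} defines the forcing, and
Section~\ref{consistency} completes the proof. In Section~\ref{variants} we
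adapt the argument to get the variant from \cite{BM} with closed copies of
$\o^\o$ in place of Cantor sets, and the simultaneous version from
\cite{EP}. The order-isomorphism theorem and the measure theoretic analog
in \cite{BM} are separate results which we do not treat.

As in \cite{BM}, $\cantor(X)$ denotes the statement quoted in
Theorem~\ref{main} for the single space $X$. Let $\Fn$ be the set of finite
partial functions from $\o$ to $\o$, and put $[\s]=\{x\in\o^\o:\s\sq x\}$
for $\s\in\Fn$. For functions $f$ and $g$ into $\o$, we write $f\leq g$
when they have {\em the same domain} and $f(n)\leq g(n)$ throughout it. For
$g\in\o^\o$, let
\[
C_g=\{x\in\o^\o:x\leq g\}.
\]
This is a Cantor set if all values of $g$ are positive.

\section{Reduction to the Baire space}
\label{reduction}

We start with a routine reduction, which is also made in \cite{BM}.

\prop{transfer}{If $\cantor(\o^\o)$ holds, then so does $\cantor(X)$ for
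each perfect Polish space $X$.}

\proof Let $Y$ be obtained from $X$ by deleting a countable dense set $Q$
and the boundaries of the sets in a countable base. Then $Y$ is a
zero-dimensional dense $G_\delta$. Its compact subsets miss $Q$, so they
are nowhere dense in $X$ and hence in $Y$. A nonempty zero-dimensional
Polish space whose compact subsets are nowhere dense is homeomorphic to
$\o^\o$ \cite[Theorem~7.7]{Ke}. If $A$ is nonmeager in $X$, then $A\cap Y$
is nonmeager in $Y$, so it is relatively nonmeager in a Cantor set
$C\sq Y$. As we just saw, $C$ is nowhere dense in $X$. \qed

\medskip

Since CH is consistent relative to ZFC, Theorem~\ref{main} now follows from
the next result, whose proof occupies Sections~\ref{approximations}
and~\ref{consistency}.

\thm{forcing}{Assume CH. There is a partial order $\poset$ which adds
functions $g_\beta\colon\o\to\o\sm\{0\}$, $\beta<\o_2$, and forces that for
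every nonmeager $A\sq\o^\o$ there is a $\beta$ such that
$A\cap C_{g_\beta}$ is nonmeager in $C_{g_\beta}$.}

\section{Countable approximations}
\label{approximations}

Assume CH from now on. As in Hechler forcing, we use two kinds of
information about $g_\beta$. One is ``$g_\beta(n)=k$''. The other is
``$x\leq g_\beta$'', where $x$ is a real determined by the coordinates
below $\beta$. In the following definition, read $c_n(u)=j$ as ``the
information $u$ implies $x(n)=j$''.

\defi{atoms}{By recursion on $\beta<\o_2$, the {\em atoms of level $\beta$}
are
\begin{enumerate}
\item[(i)] the {\em values} $(\beta,n,k)$, where $n<\o$ and $0<k<\o$;
\item[(ii)] the {\em bounds} $(\beta,c)$, where $c=\la c_n:n<\o\ra$ and
each $c_n$ is a function into $\o$ whose domain is a countable family of
finite sets of atoms of levels less than $\beta$.
\end{enumerate}
For a set $s$ of atoms, let $s\res\beta$ consist of its members of level
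less than $\beta$, and let $s_\beta=\{(n,k):(\beta,n,k)\in s\}$. Call $s$
{\em consistent} if it is finite, each $s_\beta$ is a function, and
\begin{quote}
whenever $(\beta,c)\in s$ and $n\in\dom s_\beta$, there is a $u\sq s$ with
$u\in\dom c_n$ and $c_n(u)\leq s_\beta(n)$.
\end{quote}
For a set $T$ of atoms, $P(T)$ is the family of consistent subsets of $T$.
To {\em extend} a consistent set means to enlarge it.}

By CH and induction, there are at most $\o_1$ atoms of each level. A
condition will specify countably many atoms which may be used, together
with countably many predense sets which must stay predense when more atoms
are allowed.

\defi{approx}{A {\em promise kept by $T$} is a pair $(b,D)$, with
$b\in P(T)$ and $D\sq P(T)$, such that every extension of $b$ in $P(T)$ has
a further extension in $P(T)$ which includes a member of $D$. An {\em
approximation} is a pair $p=(T_p,\Pi_p)$, where $T_p$ is a countable set of
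atoms, $\Pi_p$ is a countable set of promises kept by $T_p$, and
\begin{enumerate}
\item[(A1)] if $T_p$ has an atom of level $\beta$, then it has all values
of level $\beta$;
\item[(A2)] if $(\beta,c)\in T_p$, then $(\emptyset,\dom c_n)\in\Pi_p$ for
all $n$.
\end{enumerate}
Write $P_p$ for the countable set $P(T_p)$, and $q\leq p$ when
$T_p\sq T_q$ and $\Pi_p\sq\Pi_q$. Our partial order is
\[
\poset=\{(p,s):p\ \mbox{is an approximation and}\ s\in P_p\},
\]
with $(q,t)\leq(p,s)$ when $q\leq p$ and $s\sq t$.}

\lem{basic}{Let $s$ be consistent, let $p$ be an approximation and let
$\beta<\o_2$.
\begin{enumerate}
\item[{\rm(a)}] $s\res\beta$ and $s\cap T_p$ are consistent.
\item[{\rm(b)}] If $u$ is consistent and $s\res\beta\sq u=u\res\beta$, then
$s\cup u$ is consistent.
\item[{\rm(c)}] Suppose $s\in P_p$ and $T_p$ has atoms of level $\beta$. If
$\tau\in\Fn$ has domain disjoint from $\dom s_\beta$, then $s$ has an
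extension $t\in P_p$ with $\tau\leq t_\beta\sm s_\beta$.
\end{enumerate}}

\proof Consistency at a given level is witnessed by sets of atoms of lower
levels. For a bound in $T_p$, the witnesses are subsets of $T_p$ by (A2).
This gives (a) and (b).

For (c), use (A2) finitely many times to extend $s\res\beta$ to a
$u\in P_p$ which includes a member of $\dom c_n$ for every $(\beta,c)\in s$
and $n\in\dom\tau$. By (a) we may replace $u$ by $u\res\beta$. By (b),
$t=s\cup u\cup\{(\beta,n,k):n\in\dom\tau\}$ works for any sufficiently
large $k$. \qed

\medskip

Say that an approximation $q$ {\em captures} a set $\Delta\sq\poset$ if
every $s\in P_q$ has an extension $t\in P_q$ with $(q,t)\in\Delta$.

\lem{capture}{Given an approximation $p$ and dense open sets
$\Delta_i\sq\poset$, $i<\o$, there is a $q\leq p$ which captures every
$\Delta_i$.}

\proof Build $p=p_0\geq p_1\geq\cdots$ as follows. At step $m$, consider a
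pair $(i,s)\in\o\times P_{p_m}$ and choose $(p_{m+1},t)\leq(p_m,s)$ in
$\Delta_i$. As each $P_{p_m}$ is countable, we can arrange that every pair
in $\o\times\bigcup_mP_{p_m}$ is considered at some step. Let $q$ be the
coordinatewise union of the $p_m$. Then $P_q=\bigcup_mP_{p_m}$, so all the
promises are kept and $q$ is an approximation. It captures $\Delta_i$
because $\Delta_i$ is open. \qed

\medskip

For a generic filter $G\sq\poset$, let $\Gamma=\bigcup\{s:(p,s)\in G\}$ and
$g_\beta=\Gamma_\beta$. If $T_p$ has no atoms of level $\beta$, then we can
add all values of level $\beta$ to it. No promise is broken, since $P_p$ is
merely replaced by its product with Cohen forcing. Hence, by
Lemma~\ref{basic}(c), $g_\beta$ is a function from all of $\o$ into
$\o\sm\{0\}$. We shall use two other facts, the first of which holds because
$G$ is a filter and the second by density.
\begin{enumerate}
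\item[(G1)] If $(p,\emptyset)\in G$, $t\in P_p$ and $t\sq\Gamma$, then
$(p,t)\in G$.
\item[(G2)] If $(b,D)\in\Pi_p$, then $(p,b)$ forces that $\Gamma$ includes
a member of $D$.
\end{enumerate}

\section{The consistency result}
\label{consistency}

We now prove Theorem~\ref{forcing}. Suppose that some condition $(p^*,s^*)$
forces $\dot A$ to be a counterexample. We may assume that every condition
forces $\dot A$ to be a nonmeager subset of $\o^\o$. Using CH, fix an
elementary submodel $M$ of a large $H_\theta$ with $|M|=\o_1$, $M^\o\sq M$
and $\poset,\dot A,s^*\in M$. Then $\o_1\sq M$, so $\beta=M\cap\o_2$ is an
ordinal, and the atoms in $M$ are exactly those of level less than $\beta$.

Let $\dot C$ name $C_{g_\beta}$. Choose names $\dot U_i$, $i<\o$, for dense
relatively open subsets of $\dot C$ such that
\begin{equation}\label{bad}
(p^*,s^*)\Vdash\dot A\cap{\textstyle\bigcap_{i<\o}}\dot U_i=\emptyset.
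\end{equation}
We shall find an approximation $p$ which reads the sets $\dot U_i$, and an
approximation $q\in M$ which reads a point $\dot x$ of $\dot A$. Joining
them by the atom ``$\dot x\leq g_\beta$'' will contradict (\ref{bad}).

\medskip

\noindent{\bf Reading the open sets.} For $i<\o$ and $\s\in\Fn$, consider
the conditions which either force $[\s]\cap\dot C=\emptyset$ or, for some
$\rho\in\Fn$ extending $\s$, force
$\emptyset\neq[\rho]\cap\dot C\sq\dot U_i$. They form a dense open set. Add
to $p^*$ the values of level $\beta$ and the trivial promise
$(\emptyset,\{\emptyset\})$, and then use Lemma~\ref{capture} to extend it
to a $p$ capturing all these sets.

A {\em task} is a quadruple $e=(s,\s,i,D)$ such that $s\in P_p$,
$\s\leq s_\beta$, $i<\o$, and $(b,D)\in\Pi_p$ for some $b\sq s$. There are
countably many tasks. A {\em solution} of $e$ is a pair $(t,\rho)$ such
that $t$ includes a member of $D$ and
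\[
s\sq t\in P_p,\qquad \s\sq\rho\leq t_\beta,\qquad
(p,t)\Vdash[\rho]\cap\dot C\sq\dot U_i.
\]

\clm{solutions}{Let $e=(s,\s,i,D)$ be a task, let
$s\res\beta\sq u\in P(T_p\res\beta)$ and let $\tau\in\Fn$. Then $e$ has a
solution $(t,\rho)$ such that $u\sq t$ and $\rho\sm\s$ is compatible
with~$\tau$.}

\proof Since $\rho\sm\s$ is undefined on $\dom\s$, we may assume that
$\dom\tau$ and $\dom\s$ are disjoint. By Lemma~\ref{basic}(b,c), $s\cup u$
has an extension $t\in P_p$ with $\s\cup\tau\leq t_\beta$. Thus $(p,t)$
forces that $[\s\cup\tau]$ meets $\dot C$. By the choice of $p$, we can
extend $t$ in $P_p$ so that, for some $\rho\supseteq\s\cup\tau$,
\[
(p,t)\Vdash\emptyset\neq[\rho]\cap\dot C\sq\dot U_i.
\]
Extend $t$ further so that it includes a member of $D$ and
$\dom\rho\sq\dom t_\beta$. As $[\rho]$ is forced to meet $\dot C$, we have
$\rho(n)\leq t_\beta(n)$ on $\dom\rho$. Finally, extend $\rho$ by zeros to
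$\dom t_\beta$. \qed

\medskip

\noindent{\bf Choosing the point.} For each task $e=(s,\s,i,D)$, put
\[
W_e=\{(t\res\beta,\,\rho\sm\s):(t,\rho)\ \mbox{is a solution of}\ e\},
\]
and let ${\cal W}$ be the set of all the $W_e$. For $W\in{\cal W}$, let
$\dot O(W)$ name the open set
$\bigcup\{[\pi]:(u,\pi)\in W,\ u\sq\Gamma\}$.

Let $T_r=T_p\res\beta$. Let $\Pi_r$ consist of the promises which (A2)
requires for $T_r$ and, for each task $e=(s,\s,i,D)$ and each $\tau\in\Fn$,
the promise
\[
\Bigl(s\res\beta,\ \{u:(u,\pi)\in W_e\ \mbox{for some $\pi$ compatible
with $\tau$}\}\Bigr).
\]
$T_r$ keeps the former by Lemma~\ref{basic}(a) and the latter by
Claim~\ref{solutions}. So $r=(T_r,\Pi_r)$ is an approximation, and by (G2),
\begin{equation}\label{dense}
(r,s\res\beta)\Vdash\dot O(W_e)\ \mbox{is dense in}\ \o^\o.
\end{equation}

Since $\dot A$ is nonmeager, there is a name $\dot x$ which is forced to
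belong to $\dot A$ and to each of the sets $\dot O(W)$, $W\in{\cal W}$,
that is dense. By Lemma~\ref{capture}, some $q\leq r$ captures the
following dense open sets:
\begin{enumerate}
\item[(i)] for each $n$, the set of conditions deciding $\dot x(n)$;
\item[(ii)] for each $W\in{\cal W}$, the set of conditions $(q',v)$ which
either force that $\dot O(W)$ is not dense or, for some $(u,\pi)\in W$ with
$u\sq v$, force $\pi\sq\dot x$.
\end{enumerate}
These demands on $\dot x$ and $q$ mention only $\poset$, $\dot A$, $r$ and
${\cal W}$. The last two are built from integers and atoms of level less
than $\beta$ by forming countable sets, so they too belong to $M$. We may
therefore choose $\dot x$ and $q$ in $M$. Then $T_q\sq M$, so all atoms of
$T_q$ have level less than $\beta$.

\medskip

\noindent{\bf The amalgamation.} Define $c_n(v)=j$ if and only if
$v\in P_q$ and $(q,v)\Vdash\dot x(n)=j$. By the preceding sentence on
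levels, $a=(\beta,\la c_n:n<\o\ra)$ is an atom. Put
\[
T=T_p\cup T_q\cup\{a\},
\]
and note that $T\res\beta=T_q$. For $w\in P(T)$, the definition of
consistency gives
\begin{equation}\label{criterion}
w\cup\{a\}\ \mbox{is consistent}\ \Longleftrightarrow\
(q,w\res\beta)\Vdash\s\sq\dot x\ \mbox{for some}\ \s\leq w_\beta.
\end{equation}
Let $E_i$ be the set of $w\in P(T)$ such that, for some $\rho\in\Fn$,
\[
(q,w\res\beta)\Vdash\rho\sq\dot x\quad\mbox{and}\quad
(p,w\cap T_p)\Vdash[\rho]\cap\dot C\sq\dot U_i.
\]

\clm{amalgam}{$T$ keeps all promises kept by $T_q$, all promises in
$\Pi_p$, and the promises $(\{a\},E_i)$, $i<\o$.}

\proof The first assertion follows from Lemma~\ref{basic}(a,b): given
$w\in P(T)$, extend $w\res\beta$ in $P_q$ and take the union with $w$.

For the other two, let $w\in P(T)$, let $i<\o$, and let $(b,D)\in\Pi_p$
satisfy $b\sq w$. (The trivial promise always qualifies.) It suffices to
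find an extension of $w$ in $P(T)$ which includes a member of $D$ and, if
$a\in w$, belongs to $E_i$.

Let $s=w\cap T_p$, so that $s\in P_p$ and $s_\beta=w_\beta$. Choose
$\s\leq s_\beta$, as in (\ref{criterion}) if $a\in w$ and arbitrarily
otherwise. Then $e=(s,\s,i,D)$ is a task. By (\ref{dense}), the condition
$(q,w\res\beta)$ forces $\dot O(W_e)$ to be dense. Hence (ii) provides a
$v\in P_q$ extending $w\res\beta$ and a solution $(t,\rho)$ of $e$ such
that
\[
t\res\beta\sq v\quad\mbox{and}\quad(q,v)\Vdash\rho\sm\s\sq\dot x.
\]
By Lemma~\ref{basic}(b), $v\cup t\in P(T)$. This set includes $w\sm\{a\}$
and a member of $D$, so we are done if $a\notin w$. If $a\in w$, then the
choice of $\s$ gives $(q,v)\Vdash\rho\sq\dot x$. Since $\rho\leq t_\beta$,
the set $v\cup t\cup\{a\}$ is consistent by (\ref{criterion}), and $\rho$
witnesses that it belongs to $E_i$. \qed

\medskip

By (i), $T_q$ keeps the promises $(\emptyset,\dom c_n)$. The claim
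therefore shows that
\[
p'=\Bigl(T,\ \Pi_p\cup\Pi_q\cup\{(\emptyset,\dom c_n):n<\o\}\cup
\{(\{a\},E_i):i<\o\}\Bigr)
\]
is an approximation extending both $p$ and $q$. As $s^*\in M$, it has no
atoms of level $\beta$, so $s^*\cup\{a\}$ is consistent. Take a generic $G$
containing $(p',s^*\cup\{a\})$, and drop the dots to denote interpretations
by $G$. We have $x\in A$.

For each $n$, some $(p'',s)\in G$ has both $a$ and $(\beta,n,g_\beta(n))$
in $s$. By consistency, there is a $v\sq s$ with $c_n(v)\leq g_\beta(n)$.
By (G1), $(q,v)\in G$, so $x(n)=c_n(v)\leq g_\beta(n)$. Thus $x\in C$.

For each $i$, (G2) gives a $w\in E_i$ with $w\sq\Gamma$. By (G1), both
$(q,w\res\beta)$ and $(p,w\cap T_p)$ are in $G$, so
$x\in[\rho]\cap C\sq U_i$ for some $\rho$. Thus $x\in A\cap\bigcap_iU_i$.
Since $(p^*,s^*)\in G$, this contradicts (\ref{bad}).

Theorem~\ref{forcing} is proved, and with it Theorem~\ref{main}. \qed

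\section{Two variants of $\cantor(\o^\o)$}
\label{variants}

Burke and Miller also establish the consistency of the statement
$\irr(\o^\o)$, which says that each nonmeager subset of $\o^\o$ is
relatively nonmeager in a closed nowhere dense copy of $\o^\o$. This holds
in our model too.

\prop{baire}{Under CH, $\poset$ forces $\irr(\o^\o)$.}

\proof Repeat Section~\ref{consistency}, now reading $f\leq g$ as
``$\dom f=\dom g$ and $f(n)\leq g(n)$ for all {\em even} $n$ in this
domain''. Then $C_{g_\beta}$ is closed, nowhere dense and homeomorphic to
$2^\o\times\o^\o$, hence to $\o^\o$. In the proof of
Claim~\ref{solutions}, the inequality $\rho(n)\leq t_\beta(n)$ is obtained,
and needed, for even $n$ only. In the definition of $a$, replace $c_n$ for
odd $n$ by the zero function with the same domain. Then (\ref{criterion})
holds in the new reading, and the rest of the argument is unchanged. \qed

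\medskip

So does the simultaneous version which Elekes and P\'alfy \cite{EP} proved
in the Miller model. A set is {\em everywhere nonmeager} in a space if it
has nonmeager intersection with each nonempty open set.

\prop{simultaneous}{Under CH, $\poset$ forces that if $A_\xi$, $\xi<\o_1$,
are everywhere nonmeager in $\o^\o$, then for some $\beta$ all the sets
$A_\xi\cap C_{g_\beta}$ are everywhere nonmeager in $C_{g_\beta}$.}

\proof We first check that $\o_1$ is preserved. Given a condition $(p,s)$
and a name $\dot f$ for a function from $\o$ to the ordinals, let $q\leq p$
capture, for each $n$, the set of conditions deciding $\dot f(n)$. Obtain
$q'$ by adding to $q$ the promises
\[
(\emptyset,\{t\in P_q:(q,t)\ \mbox{decides}\ \dot f(n)\}),\quad n<\o.
\]
By (G1) and (G2), $(q',s)$ forces the range of $\dot f$ into a countable
set of the ground model.

Now let $\dot A_\xi$, $\xi<\o_1$, be names which every condition forces to
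be everywhere nonmeager. Choose $M$ as in Section~\ref{consistency},
containing all these names, and define $\beta$ and $\dot C$ as there. If
this $\beta$ is not forced to work, then there are $\xi$, $\s^*\in\Fn$ and
a condition $(p^*,s^*)$ forcing that $[\s^*]$ meets $\dot C$ and that
$\dot A_\xi\cap[\s^*]\cap\dot C$ is meager in $\dot C$. After extending the
condition, and then extending $\s^*$ by zeros, we have $\s^*\leq
s^*_\beta$. Repeat Section~\ref{consistency} with a name $\dot A\in M$ for
$\dot A_\xi\cap[\s^*]$. The assumption $s^*\in M$ was used only to see that
$s^*\cup\{a\}$ is consistent. This now follows from (\ref{criterion}),
because $\dot x$ is forced to extend $\s^*$. \qed

\end{document}
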